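# Rigorous limits on spin transport in the Heisenberg chain with strongly auto-correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on short chains suggests that auto-correlations in a random field suppress many-body localization and leave thermal-like dynamics. We study the same Heisenberg chain analytically, at infinite temperature and for arbitrary sizes. On lengths well below $c^2$, the disorder strength $h$ and the correlation parameter $c$ enter only through $g=h/c$. Our main result bounds the spin diffusion constant $D$ of the dephased chain in terms of the power spectrum of the field gradient, for any field and any anisotropy. In the limit of strong correlations it gives $D\le 3\sqrt3/(2g^2)$ as the dephasing is removed, for every $g>0$. For fields with spectrum $|q|^{-\alpha}$, $2<\alpha<3$, it gives $D\to0$ however small the local disorder. Without bulk noise and in the same strong-correlation limit, we prove that Fick's law fails almost surely between reservoirs, and that spin and heat cannot both diffuse normally in the isolated chain.

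---

Disorder can stop transport in a quantum system [1], and many-body localization (MBL) is the expected extension of this effect to interacting chains [2]. Rigorous results concern very strong, independent disorder. There, MBL has been proved under an assumption on level spacings [3,4], and normal heat conduction has been excluded without that assumption [5]. At weak disorder, the proofs of slow transport known to us need weak links or diluted interactions [6].

Spatial correlations in the potential can change single-particle localization considerably [7]. Their effect on interacting chains has been examined numerically and by renormalization arguments [8]. Vallejo-Fabila and Torres-Herrera [9] studied Heisenberg chains of up to 18 spins in auto-correlated fields. They found that strong correlations remove the signatures of MBL at large disorder, and suggested that this could survive the thermodynamic limit. Here we ask what kind of conductor is left, and we answer with inequalities valid at all sizes.

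We consider a ring of $L\ge5$ spins 1/2 with Hamiltonian

$$
H=\sum_k e_k+\sum_k h_kS^z_k,\qquad e_k=K_k+\Delta S^z_kS^z_{k+1},\qquad K_k=S^x_kS^x_{k+1}+S^y_kS^y_{k+1}. \tag{1}
$$

The model of Ref. [9] has $\Delta=1$ and fields generated by the rule [10]

$$
h_k=h(2u_k-1),\qquad u_k=F(u_{k-1}+V_k/c). \tag{2}
$$

Here $u_0,V_1,V_2,\dots$ are independent and uniform on $[0,1]$, and $F$ is the distribution function of $u_0+V_1/c$. This is a stationary Markov chain, and each $h_k$ is uniform on $[-h,h]$. We take $c\ge5$ and write

$$
g=h/c,\qquad g_k=h_{k+1}-h_k .
$$

A bar denotes the average over sites, and $\mathbb E$ the average over disorder.

**Quantities.** We work at infinite temperature, with the scalar product $\langle X,Y\rangle=2^{-L}\,\mathrm{tr}\,XY$ on Hermitian operators and its norm $\|\cdot\|$. The generator $\mathcal AX=i[H,X]$ is antisymmetric. The spin current and the exchange-energy (heat) current are

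$$
j_k=S^x_kS^y_{k+1}-S^y_kS^x_{k+1},\qquad w_k=i[e_{k-1},e_k].
$$

Direct commutation gives

$$
\mathcal AS^z_k=j_{k-1}-j_k,\qquad \mathcal Ae_k=w_k-w_{k+1}-g_kj_k. \tag{3}
$$

We use three probes of transport.

The first is the *diffusion constant*, regularized by dephasing at rate $\Gamma>0$ [11]. With $\mathcal BX=\Gamma\sum_k[S^z_k,[S^z_k,X]]$ and $J=\sum_kj_k$, it is

$$
D=\frac4L\int_0^\infty\langle J,e^{t(\mathcal A-\mathcal B)}J\rangle\,dt. \tag{4}
$$

The second is the *conductance* $G_L$ of the open chain without dephasing [12]. The ends are driven by Lindblad operators $\sqrt{\gamma(1\pm\mu)/2}\,S^\pm_1$ and $\sqrt{\gamma(1\mp\mu)/2}\,S^\pm_L$. The steady spin current is $\mu G_L+O(\mu^2)$. Fick's law means that $LG_L$ tends to a positive constant.

The third is the *spin auto-correlation function* of the isolated ring, $I(t)=\frac4L\sum_k\langle S^z_k(t),S^z_k\rangle$. This is the quantity of Ref. [9], but averaged over all site-basis states. Writing $[X]_T=T^{-1}\int_0^TX(t)\,dt$, we use its time average

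$$
I_T=\frac2T\int_0^T\Big(1-\frac tT\Big)I(t)\,dt=\frac4L\sum_k\big\|[S^z_k]_T\big\|^2. \tag{5}
$$

We compare it with the finite-time heat conductivity

$$
\kappa(T)=\max_{\Lambda,\ 0\le t\le T}\ \frac1{|\Lambda|T}\,\mathbb E\Big\|\int_0^t\sum_{k\in\Lambda}w_k(s)\,ds\Big\|^2, \tag{6}
$$

where $\Lambda$ runs over intervals. Normal heat conduction means that $\kappa(T)$ stays bounded. At $\Delta=1$ one always has $\kappa(T)\le3T/32$.

Before stating our results, we recall what is known. Locality gives a bound $D\lesssim1/\Gamma$ [13], which diverges as the noise is removed. The last term of Eq. (3) says that a spin current in a field gradient produces or absorbs heat. In a uniform tilt, this coupling causes subdiffusion according to experiment, hydrodynamics and numerics [14]. In the hydrodynamics of electron liquids, it gives a resistivity proportional to the variance of the potential [15]. We borrow this physical idea, and also the method of trial operators for Green–Kubo integrals [16]. The microscopic inequalities below and their consequences for correlated disorder are, to our knowledge, new.

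**Results.** All proofs are in the Supplemental Material. We begin with the fields. Let $\xi_r$ be a random walk whose steps are independent and uniform on $[-g,g]$.

**Proposition 1.** *For $1\le k<k+r\le L$, the fields (2) can be coupled to the walk so that $h_{k+l}-h_k=\xi_l$ for all $l\le r$, with probability at least $1-4\sqrt r/c$. Moreover,*

$$
\mathbb E(h_{k+r}-h_k)^2\ge\frac{g^2r}{3}\Big(1-\frac{4\sqrt r}{c}\Big). \tag{7}
$$

At fixed magnetization, a uniform field only shifts the energy. For $L\ll c^2$, the distributions of the gap ratio, the participation ratios, the return probability and $I(t)$ therefore depend on $h/c$ alone, up to a total-variation error $4\sqrt L/c$. This is consistent with Ref. [9], where eigenstates become fully extended at $(h,c)\approx(3.75,4)$ and $(6,5)$. Both points have $g\approx1$, although our error bound is not small there.

We call $c\to\infty$ at fixed $g$ the *strong-correlation limit*. In this limit the field is a random walk. Its steps may be arbitrarily small, but its excursions are unbounded.

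Our main result holds for every single field configuration. Define

$$
\hat g_q=L^{-1/2}\sum_kg_ke^{-iqk},\qquad \Omega_q=4\sin^2(q/2),\qquad v^2=\frac{1+2\Delta^2}{16}.
$$

**Theorem 1.** *For all real fields $h_k$, all real $\Delta$ and all $\Gamma>0$,*

$$
4\Gamma+R\ \le\ \frac1D\ \le\ 4\Gamma+\frac{\overline{g_k^2}+\Delta^2/2}{\Gamma},
\qquad
R=\frac1L\sum_q\frac{\Gamma\,|\hat g_q|^2}{\Gamma^2+v^2\Omega_q}. \tag{8}
$$

The left inequality has the form of Matthiessen's rule: a resistivity due to the field adds to the one due to the noise. The Lorentzian in $R$ has width of order $\Gamma$ and area of order one. Long-wavelength weight in the gradient therefore gives a resistivity that survives as $\Gamma\to0$. No expansion in the interaction or the disorder is involved.

**Corollary.** *(a) For the fields (2), almost surely,*

$$
\liminf_{L\to\infty}\frac1D\ \ge\ 4\Gamma+\frac{g^2}{3\sqrt{\Gamma^2+4v^2}}\left[1-\frac4c\Big(1+\frac{4v^2}{\Gamma^2}\Big)^{1/4}\right]. \tag{9}
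$$

*(b) Let the Fourier coefficients of the field satisfy $|\hat h_q|^2\propto|q|^{-\alpha}$ for $0<|q|\le\pi$, with $1<\alpha<3$ and arbitrary phases. Normalize them by $\overline{g_k^2}=\sigma^2>0$. Then for $\Gamma\le1$,*

$$
\limsup_{L\to\infty}D\le C_{\alpha,\Delta}\,\sigma^{-2}\,\Gamma^{\alpha-2}. \tag{10}
$$

*(c) For the triangular profile $h_k=E|k-L/2|$, every limit point of $D$ as $L\to\infty$ obeys*

$$
\frac{\Gamma}{4\Gamma^2+E^2+\Delta^2/2}\le D\le\frac{\Gamma}{4\Gamma^2+E^2}. \tag{11}
$$

Part (a) concerns the model of Ref. [9]. Set $\Delta=1$ and let $\Gamma\to0$ with $c^2\Gamma\to\infty$. Then, for every $g>0$,

$$
\limsup D\le\frac{3\sqrt3}{2}\Big(\frac ch\Big)^2. \tag{12}
$$

Spin transport is thus at most diffusive for arbitrarily small $g$, whereas the clean chain is expected to be superdiffusive.

Part (b) concerns the ensemble of de Moura and Lyra [7], here normalized by its local gradient and not by its variance. For $\alpha>2$, the diffusion constant vanishes as $\Gamma\to0$ at every disorder strength.

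Part (c) shows that Theorem 1 is exact for a tilt at $\Delta=0$. It also proves that $D$ is of order $\Gamma$ in the interacting chain at every nonzero tilt.

We next remove the bulk noise.

**Theorem 2.** *For the open chain with any real fields, any real $\Delta$ and any $\gamma>0$,*

$$
0\le G_L\le\frac\gamma2\,\frac{1+\Delta^2}{1+\Delta^2+(h_L-h_1)^2}. \tag{13}
$$

*In the strong-correlation limit, for every $g>0$, almost surely*

$$
\liminf_{L\to\infty}LG_L=0 .
$$

Fick's law therefore fails throughout this limit, including the range of small $g$ in which short chains look thermal. Unlike Theorem 1, this bound uses the net field drop between the two ends.

We now turn to the isolated chain, with $\Delta=1$ and the fields (2).

**Theorem 3.** *Let $b=10^6$, and let $n$ be an integer such that*

$$
n\ge b\max\Big\{g^{-2},\ \big[T\kappa(T)/g^2\big]^{1/3}\Big\},\qquad bn\le c^2,\qquad 5n\le L .
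$$

*Then $\mathbb E\,I_T\ge1/(4000\,n)$.*

The constants are not optimized. In the strong-correlation and thermodynamic limits, Theorem 3 has three consequences at large $T$:

- Without any assumption, $\mathbb E I_T\gtrsim(g/T)^{2/3}$.
- If heat conduction is normal, then $\mathbb E I_T\gtrsim T^{-1/3}$, so spin is subdiffusive.
- If spin relaxes diffusively, $\mathbb E I_T=O(T^{-1/2})$, then $\kappa(T)\gtrsim T^{1/2}$, so heat conduction is anomalous.

Hence there is no $g>0$ at which spin and heat both diffuse normally.

A heuristic argument, which we do not prove, suggests that the exponent $1/3$ is exact at small $g$. In a steady state, both $j$ and $w+h_kj$ are uniform. Minimizing the thermal dissipation $\sum_k w_k^2/\kappa$ adds a resistivity $\mathrm{Var}(h_k)/\kappa$, as in Ref. [15]. On a length $\ell\ll c^2$ this variance is of order $g^2\ell$. The relaxation time is then of order $g^2\ell^3/\kappa$. For $\ell\gg c^2$, the same argument predicts ordinary diffusion with $D\sim\kappa/h^2$.

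Finally, slow relaxation survives at every finite $c$ once $h/c$ is large. This statement is an application of the theorem of Ref. [5] and the rare-region argument of Ref. [17].

**Proposition 2.** *There are absolute constants $g_0,a_0,b_0>0$ such that, for $\Delta=1$, all $c\ge5$, all $h\ge g_0c$ and all $T\ge1$,*

$$
\liminf_{L\to\infty}\mathbb E\,I_T\ge a_0\,T^{-b_0/\ln(h/c)}. \tag{14}
$$

**Conclusions.** Strong auto-correlations replace the disorder strength $h$ by $h/c$ on lengths below $c^2$, and they also turn the field into a random walk. The first effect accounts for the loss of localization signatures in short chains. The second limits transport through energy conservation alone. It bounds the diffusion constant uniformly in the dephasing and rules out Fick's law at every $g>0$.

We have proved neither thermalization nor MBL. At finite $c$ and small $g$, our results allow ordinary diffusion when $L\gg c^2$ and $\Gamma\ll c^{-2}$. It remains open to prove that $\kappa(T)$ is bounded, which would make the $T^{-1/3}$ bound unconditional.

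**References**

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] D. A. Abanin, E. Altman, I. Bloch and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).

[3] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[4] W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679; D. S. Borgnia *et al.*, arXiv:2612.43760. The latter also treats a weak-link model without the assumption.

[5] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.

[6] W. De Roeck, F. Huveneers and S. Olla, arXiv:1909.07322.

[7] F. A. B. F. de Moura and M. L. Lyra, Phys. Rev. Lett. **81**, 3735 (1998).

[8] A. Maksymov, P. Sierant and J. Zakrzewski, arXiv:2008.00219; Z. D. Shi, V. Khemani, R. Vasseur and S. Gopalakrishnan, arXiv:2204.06017. A rescaling by the sample variance was proposed by A. Samanta, A. Chakraborty and R. Sensarma, arXiv:2111.11455.

[9] I. Vallejo-Fabila and E. J. Torres-Herrera, arXiv:2206.08387.

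[10] T. R. Willemain and P. A. Desautels, J. Stat. Comput. Simul. **45**, 23 (1993).

[11] M. Žnidarič, J. J. Mendoza-Arenas, S. R. Clark and J. Goold, Ann. Phys. (Berlin) **529**, 1600298 (2017).

[12] G. T. Landi, D. Poletti and G. Schaller, arXiv:2104.14350.

[13] X. Han and S. A. Hartnoll, arXiv:1806.01859.

[14] E. Guardado-Sanchez *et al.*, Phys. Rev. X **10**, 011042 (2020); A. Gromov, A. Lucas and R. M. Nandkishore, arXiv:2003.09429; S. Nandy *et al.*, arXiv:2310.01862.

[15] A. V. Andreev, S. A. Kivelson and B. Spivak, Phys. Rev. Lett. **106**, 256804 (2011); A. Levchenko *et al.*, arXiv:1005.0009; A. Lucas and S. A. Hartnoll, arXiv:1704.07384.

[16] C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004); C. Bernardin and F. Huveneers, Probab. Theory Relat. Fields **157**, 301 (2013).

[17] K. Agarwal *et al.*, Phys. Rev. Lett. **114**, 160401 (2015).

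---

# Supplemental Material

This supplement proves the statements of the main text. Two facts are used repeatedly.

First, Eq. (3) and summation by parts show that, for real sequences $f$ and $a$, the operator $M=\sum_kf_ke_k+\sum_ka_kS^z_k$ obeys

$$
\mathcal AM=\sum_k(f_k-f_{k-1})\,w_k+\sum_k(a_{k+1}-a_k-f_kg_k)\,j_k. \tag{S1}
$$

Second, with $(J_x,J_y,J_z)=(1,1,\Delta)$,

$$
w_k=-\sum_{\alpha,\beta,\nu}J_\alpha J_\beta\,\epsilon_{\alpha\beta\nu}\,S^\alpha_{k-1}S^\nu_kS^\beta_{k+1}.
$$

All the operators $j_k$, $K_k$ and $w_k$ are therefore mutually orthogonal, with

$$
\|j_k\|^2=\|K_k\|^2=\tfrac18,\qquad \|w_k\|^2=\tfrac{v^2}{2}. \tag{S2}
$$

Each Pauli string in them has exactly two transverse factors.

## I. Statistics of the fields

*Proof of Proposition 1.* On $[1/c,1]$ we have $F(x)=x-1/(2c)$. Consequently,

$$
|h_k|\le h-2g\quad\Longrightarrow\quad h_{k+1}=h_k+g(2V_{k+1}-1). \tag{S3}
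$$

Let $\xi$ be the walk with steps $g(2V_{k+l}-1)$, and put $\xi^*=\max_{l\le r}|\xi_l|$. The increments of the field agree with the walk whenever $|h_k|+\xi^*\le h-2g$.

The field $h_k$ is uniform and independent of the walk. Given the walk, this condition therefore fails with probability at most $(2g+\xi^*)/h$. Doob's inequality gives $\mathbb E\,\xi^{*2}\le4g^2r/3$. The failure probability is thus at most $(2+2\sqrt{r/3})/c\le4\sqrt r/c$.

Sums of independent centered uniform variables have kurtosis at most 3. By Cauchy–Schwarz, $\mathbb E[\xi_r^2\,\xi^*]\le2g\sqrt r\;\mathbb E\xi_r^2$. It follows that

$$
\mathbb E(h_{k+r}-h_k)^2\ge\mathbb E\Big[\xi_r^2\Big(1-\frac{2g+\xi^*}{h}\Big)\Big]\ge\frac{g^2r}{3}\Big(1-\frac{2+2\sqrt r}{c}\Big).\qquad\square
$$

We also need that the chain (2) is ergodic. From any $u\in(0,1)$, the next value has a positive density on the interval $(F(u),F(u+1/c))$, and this interval contains $u$. The chain is therefore irreducible on $(0,1)$, which implies ergodicity.

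## II. Diffusion constant

*Proof of Theorem 1.* The operator $\mathcal B$ multiplies a Pauli string with $m$ transverse factors by $m\Gamma$. It is nonnegative, and its kernel consists of the operators that are diagonal in the site basis.

An eigenvector of $\mathcal A-\mathcal B$ with purely imaginary eigenvalue must lie in this kernel. Since $\mathcal A$ maps diagonal operators to operators with zero diagonal, that eigenvalue is zero. The kernels of $\mathcal B-\mathcal A$ and of its adjoint $\mathcal B+\mathcal A$ both equal $\ker\mathcal A\cap\ker\mathcal B$, which is orthogonal to $J$.

Hence the integral (4) converges, and there is an $X$ with $(\mathcal B-\mathcal A)X=J$. By antisymmetry of $\mathcal A$,

$$
P:=\langle J,X\rangle=\langle X,\mathcal BX\rangle=\frac{LD}{4}.
$$

For any $Y$ with $\mathcal BY=2\Gamma Y$, Cauchy–Schwarz in the form $\langle\cdot,\mathcal B\,\cdot\rangle$ gives

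$$
\langle Y,X\rangle^2\le\frac{\|Y\|^2P}{2\Gamma}. \tag{S4}
$$

*Lower bound on $1/D$.* Take any real sequence $f$, and choose $a$ so that

$$
a_{k+1}-a_k=f_kg_k-\overline{fg}.
$$

This is possible on the ring because the right side sums to zero. By Eq. (S1),

$$
Y:=J+(\mathcal B+\mathcal A)M=(1-\overline{fg})\,J+2\Gamma\sum_kf_kK_k+\sum_k(f_k-f_{k-1})\,w_k .
$$

The sequence $a$ may be large, but it has dropped out because $\mathcal BS^z_k=0$.

We have $\mathcal BY=2\Gamma Y$. Also $\langle(\mathcal B+\mathcal A)M,X\rangle=\langle M,J\rangle=0$, so that $\langle Y,X\rangle=P$. Equation (S4) then gives $P\le\|Y\|^2/(2\Gamma)$. By Eq. (S2), this reads

$$
D\le\frac{(1-\overline{fg})^2}{4\Gamma}+\Gamma\,\overline{f_k^2}+\frac{v^2}{\Gamma}\,\overline{(f_k-f_{k-1})^2}. \tag{S5}
$$

Now choose

$$
\hat f_q=\frac1{4\Gamma+R}\cdot\frac{\Gamma\,\hat g_q}{\Gamma^2+v^2\Omega_q}.
$$

By Parseval's identity, $\overline{fg}=R/(4\Gamma+R)$, and the last two terms of Eq. (S5) sum to $R/(4\Gamma+R)^2$. The first term equals $4\Gamma/(4\Gamma+R)^2$. Hence $D\le1/(4\Gamma+R)$.

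*Upper bound on $1/D$.* The current $J$ commutes with $\sum_kK_k$, and the remaining terms of $H$ give

$$
\mathcal AJ=\sum_k\big[g_k+\Delta(S^z_{k+2}-S^z_{k-1})\big]K_k .
$$

Thus $Y'=(\mathcal B+\mathcal A)J$ satisfies $\mathcal BY'=2\Gamma Y'$, and

$$
\|Y'\|^2=\frac L8\Big(4\Gamma^2+\overline{g_k^2}+\frac{\Delta^2}{2}\Big),\qquad \langle Y',X\rangle=\|J\|^2=\frac L8 .
$$

Inserting these values in Eq. (S4) gives the right inequality of Eq. (8). $\square$

*Proof of the Corollary.* Define $\rho\in(0,1)$ by $(1-\rho)^2/\rho=\Gamma^2/v^2$, and set

$$
p_r=\frac{1-\rho}{1+\rho}\,\rho^{|r|},\qquad r\in\mathbb Z .
$$

Then $\sum_rp_re^{iqr}=\Gamma^2/(\Gamma^2+v^2\Omega_q)$. Since $|\hat g_q|^2=\Omega_q|\hat h_q|^2$, we obtain

$$
R=\frac{\Gamma}{2v^2}\sum_{r\in\mathbb Z}p_r\,\overline{(h_{k+r}-h_k)^2}, \tag{S6}
$$

with site indices taken modulo $L$. The geometric sums are

$$
m_1=\sum_rp_r|r|=\frac{2v^2}{\Gamma\sqrt{\Gamma^2+4v^2}},\qquad m_2=\sum_rp_rr^2=\frac{2v^2}{\Gamma^2}.
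$$

(a) The fields are bounded and ergodic. As $L\to\infty$, the site averages in Eq. (S6) can therefore be replaced by expectations, almost surely. Insert Eq. (7) and use

$$
\sum_rp_r|r|^{3/2}\le\sqrt{m_1m_2}=m_1\Big(1+\frac{4v^2}{\Gamma^2}\Big)^{1/4}.
$$

This gives Eq. (9).

(b) As $L\to\infty$,

$$
R\to\sigma^2\,\frac{\displaystyle\int_0^\pi\frac{\Gamma\,\Omega_q\,q^{-\alpha}}{\Gamma^2+v^2\Omega_q}\,dq}{\displaystyle\int_0^\pi\Omega_q\,q^{-\alpha}\,dq}.
$$

The denominator is finite because $\alpha<3$. In the numerator keep only $q\le\Gamma$, and use $4q^2/\pi^2\le\Omega_q\le q^2$. The result is at least a constant times $\sigma^2\Gamma^{2-\alpha}$.

(c) The site average in Eq. (S6) is at most $E^2r^2$ and converges to this value. Hence $R\to\Gamma E^2m_2/(2v^2)=E^2/\Gamma$. Also $\overline{g_k^2}\to E^2$. $\square$

## III. Conductance

*Proof of Theorem 2.* In this section, $-\mathcal B$ denotes the boundary dissipator at $\mu=0$. At each end site, $\mathcal B$ multiplies $S^z$ by $\gamma$ and $S^{x,y}$ by $\gamma/2$.

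An operator in $\ker\mathcal A\cap\ker\mathcal B$ acts trivially on site 1 and commutes with $H$. Expanding this commutator in the Pauli basis of site 1 shows that the operator commutes with $S^x_2$ and $S^y_2$. By induction it is a multiple of the identity. The steady state is therefore unique near $\mu=0$.

Write the steady state as $2^{-L}(1+\mu X)+O(\mu^2)$. To first order in $\mu$,

$$
(\mathcal A+\mathcal B)X=\mathcal BX_0,\qquad X_0=2(S^z_1-S^z_L).
$$

With $Y=X_0-X$, this becomes $\mathcal BY=\mathcal AX$. The current injected at site 1 gives $G_L=\langle S^z_1,\mathcal BY\rangle$.

The operator $\mathcal AX$ is orthogonal to the total magnetization, to $H$ and to $X$. These three facts give, in turn,

$$
\langle S^z_L,\mathcal BY\rangle=-G_L,
$$

$$
\langle e_1+e_{L-1},\mathcal BY\rangle=(h_L-h_1)\,G_L,
$$

$$
\langle Y,\mathcal BY\rangle=\langle X_0,\mathcal BY\rangle=4G_L .
$$

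The last identity shows that $G_L\ge0$.

In the form $\langle\cdot,\mathcal B\,\cdot\rangle$, the operators $X_0$ and $e_1+e_{L-1}$ are orthogonal. Their squared norms are $2\gamma$ and $\gamma(1+\Delta^2)/8$. Bessel's inequality gives

$$
4G_L\ge\frac{16\,G_L^2}{2\gamma}+\frac{8\,(h_L-h_1)^2G_L^2}{\gamma(1+\Delta^2)},
$$

which is Eq. (13).

For a random-walk field, the law of the iterated logarithm gives $\limsup_L(h_L-h_1)^2/L=\infty$ almost surely. Hence $\liminf_LLG_L=0$. $\square$

## IV. Spin auto-correlation function

*Proof of Theorem 3.* The ring contains at least $L/(10n)$ disjoint blocks of $5n$ consecutive sites that do not cross the bond $(L,1)$. In each block we try to construct an almost conserved operator. Label the sites of the block $1,\dots,5n$, and set

$$
\phi_k=\max\{0,\,1-|k-n|/n\},\qquad \delta_1=\sum_k\phi_kg_k,\qquad \delta_2=\sum_k\phi_{k-3n}\,g_k .
$$

Note that $2n/3\le\sum_k\phi_k^2\le n$. Let $\Lambda_1,\dots,\Lambda_4$ be the four intervals of length $n$ on which $\phi_k-\phi_{k-1}$ or $\phi_{k-3n}-\phi_{k-3n-1}$ is nonzero and constant. Define

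$$
\zeta=\sum_{i=1}^4\frac1T\int_0^T\Big\|\int_0^t\sum_{k\in\Lambda_i}w_k(s)\,ds\Big\|\,dt .
$$

Call the block *good* if

$$
\delta_1^2,\ \delta_2^2\ge\frac{g^2n}{18}\qquad\text{and}\qquad \zeta\le400\sqrt{nT\kappa(T)} .
$$

*Probability of a good block.* For the free walk, $\delta_1$ and $\delta_2$ are independent. Each has variance at least $2g^2n/9$ and kurtosis at most 3. By the Paley–Zygmund inequality, the first condition holds with probability at least $(3/16)^2$.

The coupling of Proposition 1 fails with probability at most $4\sqrt{5n}/c\le1/100$. Equation (6) gives $\mathbb E\zeta\le4\sqrt{nT\kappa(T)}$, so the second condition fails with probability at most $1/100$. A block is therefore good with probability at least $1/100$.

*Slow operator.* In a good block, choose

$$
f_k=\frac{\phi_k}{\delta_1}-\frac{\phi_{k-3n}}{\delta_2},\qquad a_k=\sum_{l<k}f_lg_l .
$$

Then $a$ vanishes outside the block and equals 1 for $2n\le k\le3n+1$. Its Euclidean norm therefore satisfies $|a|\ge\sqrt n$.

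The spin currents cancel in Eq. (S1). What remains is a sum of four heat currents $\sum_{k\in\Lambda_i}w_k$, with coefficients $\pm1/(n\delta_1)$ and $\pm1/(n\delta_2)$. Hence

$$
\big\|[M]_T-M\big\|\le\frac{1700\sqrt{T\kappa(T)}}{gn}.
$$

The exchange part of $M$ is small:

$$
\Big\|\sum_kf_ke_k\Big\|^2=\frac3{16}\sum_kf_k^2\le\frac9{g^2}.
$$

The spin part $N=\sum_ka_kS^z_k$ thus satisfies

$$
\big\|[N]_T-N\big\|\le\frac6g+\frac{1700\sqrt{T\kappa(T)}}{gn}\le\frac{\sqrt n}{4},
$$

where the last step uses the lower bound on $n$. Since $\|N\|=|a|/2$, we obtain

$$
\frac{|a|}4\le\big\|[N]_T\big\|\le|a|\Big(\sum_{k\in\text{block}}\big\|[S^z_k]_T\big\|^2\Big)^{1/2}.
$$

Each good block contributes at least $1/(4L)$ to Eq. (5), and all other contributions are nonnegative. The expected number of good blocks is at least $L/(1000n)$. $\square$

*Proof of Proposition 2.* We use the following special case of Theorem 1 of Ref. [5].

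> There are constants $\lambda_0,s,s'>0$ with the following property. Consider an open chain of $\ell$ sites with
> $$H'=\sum_x\theta_xZ_x+(\lambda/2)^2\sum_xW_{x,x+1}.$$
> Here $Z_x=2S^z_x$, the $\theta_x$ are independent and uniform on $[0,1]$, the $W_{x,x+1}$ are Hermitian with operator norm at most 1, and $\lambda<\lambda_0$. With probability at least $e^{-\lambda^{s'}\ell}$, a unitary $U$ diagonalizes $H'$ and satisfies $UZ_xU^\dagger=\sum_{m\ge0}O_m$. Each $O_m$ is supported within distance $m$ of $x$ and has operator norm at most $\lambda^{sm}$.

*Comparison with independent fields.* Take the block of $\ell=2n+1$ sites centered at $k$, and let $y$ be the field just before it. With probability at least $1/2$ we have $|y|\le h-5g/2$.

By Eq. (S3), any step that starts in $[y-g/2,\,y+g/2]$ then has density $1/(2g)$ throughout this window. The conditional law of the block's fields is therefore at least $2^{-\ell}$ times the law of $(y-g/2+g\theta_x)_x$.

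For such fields, the block Hamiltonian is $(g/2)H'$ plus a multiple of the block magnetization, with $W_{x,x+1}=4e_x/3$ and $\lambda=\sqrt{6/g}$. Choose $g_0$ so that $\lambda<\min\{\lambda_0,1\}$ and $\varepsilon:=\lambda^s\le1/4$. The cited conclusion then holds in the block with probability at least $\frac12(2e)^{-\ell}$.

*Slow operator.* The spectrum of $H'$ is almost surely simple. Indeed, its discriminant is a polynomial in $\theta$ that is nonzero for large generic $\theta$. Hence $\tau=UZ_kU^\dagger$ commutes with the block magnetization as well as with $H'$.

The projection of $\tau$ onto operators at site $k$ is therefore a multiple of $Z_k$. Since $\|\tau\|=1$ and $\|\tau-O_0\|\le1/3$, we have $|\langle\tau,Z_k\rangle|\ge0.9$.

Only the terms $O_m$ with $m\ge n$ touch the two bonds leaving the block, so $\|\mathcal A\tau\|\le4\varepsilon^n$. Take the smallest $n$ with $\varepsilon^n\le1/(5T)$. Then

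$$
\big\|[Z_k]_T\big\|\ge\big|\langle\tau,[Z_k]_T\rangle\big|\ge0.9-2T\varepsilon^n\ge\tfrac12 .
$$

This applies to all but $O(n)$ sites $k$, and so

$$
\liminf_{L\to\infty}\mathbb EI_T\ge\tfrac18\,(2e)^{-(2n+1)}.
$$

Finally, $n\le1+\ln(5T)/\ln(1/\varepsilon)$ and $\ln(1/\varepsilon)=\frac s2\ln(g/6)$. These give Eq. (14). $\square$
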